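\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of uniqueness of excited states]{A short proof that the excited states of $-\Delta u+u-u^3=0$ in three dimensions are unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that, for every $n\ge0$, the ODE $\ddot y+\frac2t\dot y+y^3-y=0$ has at most one solution with $y(0)>0$ and $\dot y(0)=0$ which has exactly $n$ zeros and vanishes at infinity. Cohen, Li, and Schlag proved this for the first twenty excited states with computer assistance, and Tang proved it for all $n$ by a shooting argument. We remove the friction from the equation and then use the logarithmic derivative of the solution as time. Radius and energy are found to solve a Hamiltonian system whose Hamiltonian is convex in the former and concave in the latter. Uniqueness follows from the monotonicity of a single product.
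\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the initial value problem
\begin{gather}
\ddot y(t)+\frac2t\dot y(t)+y(t)^3-y(t)=0, \label{eq:ode}\\
y(0)=b,\qquad \dot y(0)=0, \label{eq:init}
\end{gather}
which describes the smooth radial solutions $u(x)=y(|x|)$ of $-\Delta u+u-u^3=0$ in~$\R^3$. Each $b\in\R$ determines one smooth solution $y_b$ on $[0,\infty)$. Since $y_{-b}=-y_b$, we always take $b>0$. We call $y_b$ a \emph{bound state} if $y_b(t)\to0$ as $t\to\infty$. A bound state without zeros is a \emph{ground state}, and one with exactly $n\ge1$ zeros is an \emph{$n^{th}$ excited state}.

In 1967, Ryder~\cite{Ryder} proved that for every $n\ge0$ there is a bound state with exactly $n$ zeros; see also McLeod, Troy, Weissler~\cite{MTW}. Uniqueness of the ground state was shown by Coffman~\cite{Coff} in 1972, and extended to all subcritical powers and all dimensions by Kwong~\cite{K}. For excited states, uniqueness was conjectured by Berestycki and Lions~\cite{BL}, and the case of~\eqref{eq:ode} was posed as an open problem by Hastings and McLeod~\cite[Chapter~19]{HM}. Cort\'azar, Garc\'ia-Huidobro, and Yarur~\cite{CGY} settled it for a class of equations that does not include~\eqref{eq:ode}.

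In 2021, Cohen, Li, and Schlag~\cite{CLS} used interval arithmetic to prove that the first twenty excited states of~\eqref{eq:ode} are unique. In 2024, Tang~\cite{Tang} treated all excited states, for all subcritical powers in dimensions three and higher. His proof locates the zeros of the variation $\partial_by_b$ by an induction over the oscillations of $y_b$, carrying the signs of several auxiliary functions through the different parts of each oscillation. It then analyzes how the number of zeros of $y_b$ changes with~$b$. This scheme has recently been streamlined and generalized by Yang and Zhou~\cite{YZ}, and transferred to manifolds by Badalucco~\cite{Bad}. In this paper we give a different and much shorter proof for~\eqref{eq:ode}.

\begin{theorem}\label{thm:main}
For every integer $n\ge0$, there is at most one $b>0$ such that $y_b$ is a bound state with exactly $n$ zeros. In particular, the ground state and all excited states of \eqref{eq:ode}--\eqref{eq:init} are unique.
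\end{theorem}

Together with Ryder's existence theorem, this gives exactly one such $b$ for each~$n$. The cases $n\le20$ contain the main theorem of~\cite{CLS}. The proof uses only calculus and the uniqueness theorem for initial value problems. It compares two bound states directly, so it requires no numerics, no equation of variation, and no information about solutions that are not bound states. On the other hand, it is tailored to~\eqref{eq:ode}, and we do not claim the generality of~\cite{Tang,YZ}.

Several ingredients are known. The change of variables in Section~\ref{sec:friction} is of Emden--Fowler type. The resulting energy and the argument for its positivity come from the theory of positive solutions, see Kwong, Li~\cite{KL}, Kabeya, Tanaka~\cite{KT}, and Shioji, Watanabe~\cite{SW}. Logarithmic derivatives are the classical tool of Riccati and Pr\"ufer, and the monotonicity of $t\dot y/y$ between zeros is used in~\cite{Tang}. Comparing two solutions through inverse functions goes back to Peletier, Serrin~\cite{PS}, who take the height $y$ as the independent variable. The monotone product for convex-concave Hamiltonians is due to Rockafellar~\cite{R1,R2}. What appears to be new is that bound states solve such a Hamiltonian system (Lemma~\ref{lem:ham}), and that the product passes unchanged through their zeros. Everything needed for Theorem~\ref{thm:main} is proved below.

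\section{Overview of approach}

\subsection{Toy example: a linear system}
Suppose that two functions $x,p$ of a variable $m$ satisfy
\begin{equation}\label{eq:toy}
\frac{dx}{dm}=\gamma x-\alpha p,\qquad \frac{dp}{dm}=-\beta x-\gamma p,
\end{equation}
with variable coefficients $\alpha,\beta>0$ and $\gamma\in\R$. The terms containing $\gamma$ cancel in the derivative of the product:
\begin{equation}\label{eq:toyid}
\frac{d}{dm}(xp)=-\alpha p^2-\beta x^2\le0.
\end{equation}
So if $xp$ tends to zero at both ends of an interval, then $x$ and $p$ vanish identically on it.

\subsection{Comparing two bound states}
We will reduce Theorem~\ref{thm:main} to this example. A substitution turns~\eqref{eq:ode} into $z''=g(s)z-z^3$ with a \emph{convex} coefficient~$g$. For a bound state, the slope $-z'/z$ increases from $-\infty$ to $+\infty$ on each nodal interval. Two bound states with the same number of zeros can therefore be matched interval by interval, at points of equal slope. Let $x$ be the difference of the two values of $s$ at matched points, and $p$ the difference of the two energies. The convexity of $g$ leads to~\eqref{eq:toy}. The product $xp$ is continuous across the zeros and vanishes at the origin and at infinity, so the two bound states agree.

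\section{Analytical description of the bound states}

Throughout this section $y=y_b$ is a bound state. Its zeros are simple, by uniqueness for the initial value problem.

\subsection{Behavior at infinity}
The function $w(t):=ty(t)$ solves
\begin{equation}\label{eq:w}
\ddot w=(1-y^2)w=w-t^{-2}w^3.
\end{equation}
We begin with a standard decay estimate.

\begin{lemma}\label{lem:decay}
For all large $t$ one has $w(t)\ne0$ and $\frac12\le-\dot w(t)/w(t)\le1$. In particular, $y$ has finitely many zeros and $w(t)=O(e^{-t/2})$.
\end{lemma}

\begin{proof}
Choose $T>0$ so that $y^2\le\frac34$ on $[T,\infty)$. There $w\dot w$ is strictly increasing, since its derivative is $\dot w^2+(1-y^2)w^2$. Suppose $w\dot w\ge0$ at some time past~$T$. Afterwards $v:=|w|$ is positive and increasing with $\ddot v\ge v/4$, so it grows at least quadratically. This contradicts $w=o(t)$.

Hence $w\dot w<0$ on $[T,\infty)$. Thus $v$ is positive and decreasing there, and
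\[
\tfrac14v\le\ddot v\le v.
\]
Convexity gives $\dot v\to0$. Then $\int_T^\infty v\,dt\le4|\dot v(T)|$, so $v\to0$ as well. Multiplying the displayed inequalities by $-2\dot v$ and integrating over $[t,\infty)$ yields $\frac14v^2\le\dot v^2\le v^2$.
\end{proof}

\subsection{Removing the friction}\label{sec:friction}
Set $t=s^3$ and
\[
z(s):=3s^2y(s^3)=\frac{3w(s^3)}{s},\qquad s>0.
\]
Primes denote derivatives in~$s$. From $w=sz/3$ and $\frac{d}{dt}=\frac{1}{3s^2}\frac{d}{ds}$ we obtain
\[
\dot w=\frac{z+sz'}{9s^2},\qquad \ddot w=\frac{z''-2s^{-2}z}{27s^3},\qquad w-t^{-2}w^3=\frac{9s^4z-z^3}{27s^3}.
\]
Therefore~\eqref{eq:w} becomes
\begin{equation}\label{eq:z}
z''=g(s)z-z^3,\qquad g(s):=9s^4+\frac{2}{s^2}.
\end{equation}
Note that $g''>0$, and that $g'$ changes sign from negative to positive at $s_*:=3^{-1/3}$. We define the \emph{energy} and, where $z\ne0$, the \emph{slope} by
\[
E:=\frac12(z')^2-\frac12gz^2+\frac14z^4,\qquad \mu:=-\frac{z'}{z}.
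\]
By~\eqref{eq:z},
\begin{equation}\label{eq:derivs}
E'=-\frac12g'z^2,\qquad \mu'=z^2-(g-\mu^2).
\end{equation}
Near the origin, $z=(3b+o(1))s^2$ and $z'=(6b+o(1))s$. Thus
\begin{equation}\label{eq:origin}
E(s)\to0\quad\text{and}\quad\mu(s)\to-\infty\qquad\text{as }s\to0.
\end{equation}
Near infinity, we apply Lemma~\ref{lem:decay} to $\mu=s^{-1}-3s^2\dot w/w$, to $z=3w/s$, and to $z'=-\mu z$. This gives
\begin{equation}\label{eq:infty}
s^2\le\mu(s)\le4s^2\quad\text{and}\quad |E(s)|\le e^{-s}\qquad\text{for all large }s.
\end{equation}

\begin{lemma}\label{lem:energy}
$E(s)>0$ for all $s>0$.
\end{lemma}

\begin{proof}
Since $E$ vanishes at $0$ and at $\infty$, \eqref{eq:derivs} gives
\[
E(s)=-\frac12\int_0^sg'z^2=\frac12\int_s^\infty g'z^2.
\]
The first expression is positive if $s\le s_*$, and the second is positive if $s\ge s_*$.
\end{proof}

\subsection{The slope as time}
Let $\sigma_1<\dots<\sigma_n$ be the zeros of $z$ in $(0,\infty)$, and put $\sigma_0:=0$ and $\sigma_{n+1}:=\infty$. For $s>0$, $e>0$, and $m\in\R$, define
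\[
H(s,e,m):=\frac{a+R}{2},\qquad\text{where}\quad a:=g(s)-m^2,\quad R:=\sqrt{a^2+4e}.
\]
This function does not depend on the bound state. Its first derivatives are
\begin{equation}\label{eq:H1}
H_e=\frac1R,\qquad H_s=\frac{g'}{2}\Big(1+\frac aR\Big)=\frac{g'H}{R}.
\end{equation}
Because $R>|a|$ and $g''>0$, it is strictly concave in $e$ and strictly convex in~$s$:
\begin{equation}\label{eq:H2}
H_{ee}=-\frac{2}{R^3}<0,\qquad H_{ss}=\frac{g''}{2}\Big(1+\frac aR\Big)+\frac{2e(g')^2}{R^3}>0.
\end{equation}
The next lemma is the key to the proof.

\begin{lemma}\label{lem:ham}
For each $0\le j\le n$, the slope $\mu$ is an increasing diffeomorphism from $(\sigma_j,\sigma_{j+1})$ onto~$\R$. Let $s_j(m)$ be its inverse, and let $e_j(m):=E(s_j(m))$. Then
\begin{equation}\label{eq:ham}
\frac{ds_j}{dm}=H_e(s_j,e_j,m),\qquad \frac{de_j}{dm}=-H_s(s_j,e_j,m),
\end{equation}
and $z(s_j)^2=2H(s_j,e_j,m)$.
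\end{lemma}

\begin{proof}
Let $s\in(\sigma_j,\sigma_{j+1})$. We evaluate $a$, $R$, and $H$ at $(s,E(s),\mu(s))$, which is allowed by Lemma~\ref{lem:energy}. Substituting $z'=-\mu z$ into the definition of $E$ gives
\[
4E=z^2(z^2-2a),\qquad\text{that is,}\qquad R^2=(z^2-a)^2.
\]
As $E>0$, both $z^2$ and $z^2-2a$ are positive, and so is their average $z^2-a$. Hence $z^2-a=R$, which says that $z^2=2H$. Now~\eqref{eq:derivs} reads
\begin{equation}\label{eq:flow}
\mu'=R>0,\qquad E'=-g'H.
\end{equation}
At a simple zero of $z$, the slope tends to $+\infty$ from the left and to $-\infty$ from the right. Together with \eqref{eq:origin} and~\eqref{eq:infty}, this shows that $\mu$ maps $(\sigma_j,\sigma_{j+1})$ diffeomorphically onto~$\R$. Finally, \eqref{eq:flow} gives $ds_j/dm=1/R$ and $de_j/dm=-g'H/R$, which is~\eqref{eq:ham} by~\eqref{eq:H1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

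Let $y=y_b$ and $\tilde y=y_{\tilde b}$ be bound states with exactly $n$ zeros each. We mark all quantities belonging to $\tilde y$ with a tilde. For $0\le j\le n$ and $m\in\R$, set
\[
x_j(m):=s_j(m)-\tilde s_j(m),\qquad p_j(m):=e_j(m)-\tilde e_j(m),\qquad \Phi_j:=x_jp_j.
\]

\subsection{Monotonicity between zeros}
The segment joining $(\tilde s_j,\tilde e_j)$ to $(s_j,e_j)$ lies in the quadrant $\{s>0,\ e>0\}$, by Lemma~\ref{lem:energy}. For fixed $m$, let $\alpha$, $\beta$, and $\gamma$ be the averages of $-H_{ee}$, $H_{ss}$, and $H_{se}$ over this segment. Then $\alpha,\beta>0$ by~\eqref{eq:H2}. Subtracting the systems~\eqref{eq:ham} for the two bound states shows that $(x_j,p_j)$ solves~\eqref{eq:toy}. Thus, by~\eqref{eq:toyid},
\begin{equation}\label{eq:mono}
\frac{d\Phi_j}{dm}=-\alpha p_j^2-\beta x_j^2\le0.
\end{equation}

\subsection{Matching at the ends}
By~\eqref{eq:origin}, both factors of $\Phi_0$ tend to zero as $m\to-\infty$, so $\Phi_0(-\infty)=0$. For $1\le j\le n$, the continuity of $E$ and $\tilde E$ gives
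\[
\Phi_{j-1}(+\infty)=(\sigma_j-\tilde\sigma_j)\big(E(\sigma_j)-\tilde E(\tilde\sigma_j)\big)=\Phi_j(-\infty).
\]
Since the two bound states have the same number of zeros, both $s_n(m)$ and $\tilde s_n(m)$ tend to infinity as $m\to+\infty$. By~\eqref{eq:infty}, both lie in $[\frac12\sqrt m,\sqrt m\,]$ for large $m$, and $|\Phi_n(m)|\le\sqrt m\,e^{-\sqrt m/2}$. So $\Phi_n(+\infty)=0$.

Combining these limits with~\eqref{eq:mono}, we arrive at
\[
0=\Phi_0(-\infty)\ge\Phi_0(+\infty)=\Phi_1(-\infty)\ge\dots\ge\Phi_n(+\infty)=0.
\]
Hence $\Phi_0$ is constant, and~\eqref{eq:mono} forces $s_0=\tilde s_0$ and $e_0=\tilde e_0$. The last assertion of Lemma~\ref{lem:ham} then gives $z^2=\tilde z^2$ on $(0,\sigma_1)$. Dividing by $9s^4$ and letting $s\to0$, we conclude that $b^2=\tilde b^2$, and so $b=\tilde b$. \qed

\end{document}
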